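\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[noadjust]{cite}
\allowdisplaybreaks
\newcommand{\GF}{{\rm GF}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cX}{{\cal X}}
\newcommand{\sV}{{\sf V}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\defeq}{\stackrel{\triangle}{=}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Third-Order Analysis and the Cost of Sparsity for LDPC Codes in Point-to-Point and Multiple Access Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much rate a low-density parity-check (LDPC) code must give up at finite blocklength in exchange for sparsity. Consider quantized coset $\GF(q)$ codes with a random coset on a nonsingular discrete memoryless point-to-point channel (PPC). We show that the largest log code size with blocklength $n$, error probability $\epsilon$, and node degrees at most $\rho$ is
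\[
nI-\sqrt{nV}Q^{-1}(\epsilon)+\tfrac12\ln n-\Theta(ng^\rho)+O(1),
\]
where $g\in[0,1)$ is an explicit parameter of the channel and the quantizer. The converse applies to every parity-check matrix with these degrees. For binary codes we also find the leading constant of the penalty. The result removes the third-order loss in the bound of Liu and Effros and identifies the degree needed to do so up to an additive constant. A suitable quantizer makes $g=0$, and codes of bounded degree then suffice. If the field size may grow linearly in $n$, degree $64$ suffices to come within $O(1)$ of the best unrestricted log code size, even when the optimal input distribution is irrational. The bounded-degree results extend to the multiple access channel (MAC), where they match the third-order bound for i.i.d.\ random codes.
\end{abstract}

\section{Introduction}
\IEEEPARstart{L}{ow}-density parity-check (LDPC) codes trade rate for sparsity. Gallager, who introduced them, proved that binary codes with a fixed check degree stay bounded away from the capacity of the binary symmetric channel, and that the gap can be closed by letting the degree grow \cite{Gallager}. At a finite blocklength $n$, even the best code operates below capacity. It is therefore natural to ask how large the degree must be before an LDPC code is as good as the best code of the same length.

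This paper answers that question under maximum likelihood (ML) decoding. The proofs have two parts.
\begin{enumerate}
\item The achievability analysis averages the code spectrum against the posterior distribution of the channel input, in place of bounding it by its maximum.
\item The converse analysis uses the fact that the channel output carries a little information about the value of each sparse check.
\end{enumerate}
We first review the relevant earlier work.

For unrestricted codes on a discrete memoryless point-to-point channel (DM-PPC), Polyanskiy, Poor, and Verd\'u develop the random coding union (RCU) bound and the meta-converse \cite{PPV}. For nonsingular channels, the third-order term of the optimal log code size is $\frac12\ln n$. Achievability appears in \cite{Polyanskiy} and the general converse in \cite{TT}.

Bennatan and Burshtein show that quantized coset $\GF(q)$-LDPC codes of large degree approach the capacity of any DM-PPC \cite{BB04}. Yang and Meng give non-asymptotic bounds for parity-check ensembles on binary-input symmetric channels \cite{YM}.

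The closest work is that of Liu and Effros \cite{LE}. They consider input probabilities that are multiples of $1/q$, check degrees of order at least $\ln n$, and an expurgated ensemble. Their bound for the DM-PPC matches the normal approximation in its first two terms but loses $O(\ln n)$ in the third. They prove a similar bound for the discrete memoryless multiple access channel (DM-MAC). They leave open whether the loss is caused by the codes or by the analysis.

Gallager's converse is extended to binary-input symmetric channels in \cite{BKLM,SU,WS}; see also \cite{Montanari}. These bounds concern the limiting rate. The bound of Wiechman and Sason \cite{WS} involves the binary case of our parameter $g$. Sason and Urbanke \cite{SU} show that the necessary degree is logarithmic in the inverse gap to capacity, with matching coefficients for the erasure channel.

Punctured variable nodes are known to circumvent these converses \cite{MacKay,HA}. Kasai recently proved that MacKay--Neal codes of fixed small degrees achieve the capacity of binary-input symmetric channels under optimal decoding \cite{Kasai1}, and treated their spatially coupled versions in \cite{Kasai2}. These are first-order results. Choosing edge labels non-uniformly is suggested in \cite{DM} and listed as a research direction in \cite{BB06}. Our bounded-degree construction over a fixed field uses both puncturing and label design.

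The main results of this paper are Theorems~\ref{thm:main}, \ref{thm:binary}, and~\ref{thm:bounded}. Theorem~\ref{thm:main} shows that restricting the degrees to $\rho$ costs $\Theta(ng^\rho)+O(1)$ nats. It follows that the third-order loss in \cite{LE} disappears at a sufficiently large logarithmic degree, and that for $g>0$ a loss is unavoidable below an explicit threshold. Theorem~\ref{thm:binary} gives the leading constant for binary codes. Theorem~\ref{thm:bounded} attains the term $\frac12\ln n$ with bounded degree, on both the DM-PPC and the DM-MAC, and removes the restriction to rational inputs.

Section~\ref{sec:def} defines the channels and codes. Section~\ref{sec:results} states the results. Sections~\ref{sec:ach} and~\ref{sec:conv} prove the achievability and converse bounds, respectively. The appendices prove the supporting lemmas.

\section{Definitions and Notation}\label{sec:def}
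\subsection{Notation}
Logarithms are natural, $[K]=\{1,\ldots,K\}$, and $|z|$ is the Hamming weight of $z$. The function $Q$ is the Gaussian complementary CDF. We fix an error probability $\epsilon\in(0,1)$. The field $\GF(q)$ has characteristic $p$, and $\chi$ is a fixed nontrivial additive character. For a pmf $\pi$ on $\GF(q)$, let $\hat\pi(a)=\sum_z\pi(z)\chi(az)$.

The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the channel, the inputs, $\epsilon$, and an accuracy parameter $\eta$. When the field is fixed, they may also depend on $q$ and the quantizer. They never depend on $n$ or $\rho$. The bounds below hold for $n\ge n_0$ and $\rho\ge\rho_0$, where $n_0$ and $\rho_0$ are constants of the same kind.

We use two standard facts about a sum $\Sigma_n$ of $n$ i.i.d.\ bounded random vectors in ${\mathbb R}^D$, each with covariance matrix $\sV$.
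\begin{itemize}
\item[(F1)] If $G\sim\cN(0,\sV)$, then $|\Pr[\Sigma_n-\E\Sigma_n\le\sqrt n\,s]-\Pr[G\le s]|\le C/\sqrt n$ for all $s\in{\mathbb R}^D$. This is the Berry--Esseen bound for convex sets \cite{Bentkus}, applied in the range of $\sV$.
\item[(F2)] If $\sV$ is invertible, then $\Sigma_n$ lies in any given unit cube with probability at most $Cn^{-D/2}$ \cite{Esseen}. Here $C$ depends only on $D$, the bound on the summands, and a lower bound on the eigenvalues of $\sV$.
\end{itemize}

\subsection{Channel Models}
\begin{defin} (DM-$K$-MAC and DM-PPC)
A DM-$K$-MAC is a memoryless channel $W(y|x_1,\ldots,x_K)$ with finite alphabets. A DM-PPC is the case $K=1$. Given independent inputs $X_k\sim P_k$ and a nonempty set $A\subseteq[K]$, let
\[
\imath_A\defeq\ln\frac{W(Y|X_1,\ldots,X_K)}{P_{Y|X_{A^c}}(Y|X_{A^c})},\qquad I_A\defeq\E\,\imath_A .
\]
Let $\sV$ be the covariance matrix of $(\imath_A)_A$, and let $\imath_{A,n}$ be the sum of $\imath_A$ over $n$ channel uses. The inputs are {\bf nonsingular} if $\E\,\Var[\imath_A|Y,X_{A^c}]>0$ for every $A$.
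\end{defin}

For $K=1$ we write $\imath$, $\imath_n$, $I$, and $V$. Nonsingularity is then the condition assumed in \cite{LE}. It implies that $I>0$, that $V>0$, and that $X$ is not a function of $Y$. Set
\[
L(n,\epsilon)\defeq nI-\sqrt{nV}Q^{-1}(\epsilon)+\tfrac12\ln n .
\]
Call an input distribution {\bf optimal} if it achieves capacity and, among such distributions, minimizes $V$ when $\epsilon<\frac12$ and maximizes $V$ when $\epsilon\ge\frac12$. For an optimal distribution with $V>0$, the largest size $M^*(n,\epsilon)$ of any code with average error probability at most $\epsilon$ satisfies \cite{TT}
\begin{equation}\label{eq:TT}
\ln M^*(n,\epsilon)\le L(n,\epsilon)+O(1).
\end{equation}

\subsection{Quantized Coset Codes}
\begin{defin} (Quantized coset code \cite{BB04})
Let $H$ be a matrix over $\GF(q)$ with $n$ columns. Its {\bf degree} is the largest number of nonzero entries in any row or column. Given a quantizer $\delta:\GF(q)\to\cX$ and a coset vector $v$, each word $u\in\ker H$ is sent as $\delta(u+v)$, with $\delta$ applied to each coordinate. Let $P_e(H)$ be the ML error probability, averaged over a uniform word $u$ and a uniform vector $v$ that the receiver knows. Define
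\[
M^*_\rho(n,\epsilon)\defeq\max\{|\ker H|: H\mbox{ has degree at most }\rho,\ P_e(H)\le\epsilon\}.
\]
\end{defin}

On a binary-input symmetric channel with $q=2$, all cosets have the same error probability. In that case $M_\rho^*$ is the size of the best ordinary binary linear code of degree at most $\rho$.

Let $U$ be uniform on $\GF(q)$, let $X=\delta(U)$, and let $Y$ be the channel output. Define
\[
\mu_a(y)\defeq\E[\chi(aU)|Y=y],\qquad \gamma(a)\defeq\E|\mu_a(Y)|^2,\qquad
g\defeq\Big(\prod_{a\ne0}\gamma(a)\Big)^{1/(q-1)} .
\]
If $X$ is nonsingular, then $g<1$ and $0<I<\ln q$. For the binary symmetric channel with crossover probability $\beta$ and $q=2$, we have $g=(1-2\beta)^2$.

\begin{defin}\label{def:ens} (LDPC ensemble)
Take $r\le n$ check nodes with $\rho$ sockets each, and let $N=r\rho$ and $\lambda=\lfloor N/n\rfloor$. Give each of $n$ variable nodes $\lambda$ or $\lambda+1$ sockets, $N$ in total, and match the two sets of sockets uniformly at random. Given a constant $\rho_*\ge2$, write $\rho=\rho_1+(q-1)m$ with $\rho_*\le\rho_1<\rho_*+q-1$. At each check, the first $\rho_1$ sockets get independent uniform nonzero labels. The other sockets carry each nonzero label exactly $m$ times. The entry $H_{ji}$ is the sum of the labels on the edges between check $j$ and variable $i$.
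\end{defin}

Every such $H$ has degree at most $\rho$, and $|\ker H|\ge q^{n-r}$. Allowing two variable degrees lets us adjust $r$ in steps of one, which third-order accuracy requires.

\section{Third-Order Bounds for LDPC Codes}\label{sec:results}
\subsection{The Cost of Sparsity on the DM-PPC}
\begin{thm}\label{thm:main} (Achievability and converse for a fixed field)
Fix a DM-PPC, a prime power $q$, and a quantizer whose induced input distribution is nonsingular. There are constants $C,\rho_0,n_0$ such that, for all $n\ge n_0$ and $\rho\ge\rho_0$,
\[
L(n,\epsilon)-Cng^\rho-C\ \le\ \ln M_\rho^*(n,\epsilon)\ \le\ L(n,\epsilon)-\frac{ng^\rho}{C}+C .
\]
\end{thm}

{\em Proof:} See Sections~\ref{sec:fixed} and~\ref{sec:conv}.

\begin{thm}\label{thm:binary} (Leading constant for binary codes)
Let $q=2$ in Theorem~\ref{thm:main}. For every $\eta>0$ there are constants $C,\rho_0,n_0$ such that, for all $n\ge n_0$ and $\rho\ge\rho_0$,
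\[
\Big|\ln M_\rho^*(n,\epsilon)-L(n,\epsilon)+\frac12\Big(1-\frac I{\ln2}\Big)ng^\rho\Big|\le\eta\,ng^\rho+C .
\]
\end{thm}

{\em Proof:} See Sections~\ref{sec:binary} and~\ref{sec:conv}.

Since $M^*_\rho$ is nondecreasing in $\rho$, Theorem~\ref{thm:main} gives the following thresholds.

\begin{cor}\label{cor:thr}
Suppose that $g>0$ and $\rho=\rho(n)$. The loss $L(n,\epsilon)-\ln M^*_\rho(n,\epsilon)$ is
\begin{enumerate}
\item $o(\sqrt n)$ if and only if $\rho\ln(1/g)-\frac12\ln n\to\infty$;
\item $o(\ln n)$ if and only if $\rho\ln(1/g)-\ln n+\ln\ln n\to\infty$;
\item $O(1)$ if and only if $\rho\ln(1/g)-\ln n$ is bounded below.
\end{enumerate}
\end{cor}

\begin{remark}\label{rem:unif}
The ensemble in \cite{LE} draws all labels uniformly, which corresponds to $m=0$ in Definition~\ref{def:ens}. With such labels, the ensemble average meets the lower bound of Theorem~\ref{thm:main} with $g$ replaced by the arithmetic mean $g_{\rm av}<1$ of the $\gamma(a)$, $a\neq0$ (see Appendix~\ref{app:flat}). Thus uniform labels incur no third-order loss once $\rho\ge\ln n/\ln(1/g_{\rm av})$, and no expurgation is needed.
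\end{remark}

\begin{remark}
On a binary-input symmetric channel, fix $\rho$ and let $n\to\infty$. Theorem~\ref{thm:binary} shows that the smallest gap to capacity is $(\frac12+o(1))(1-I/\ln 2)g^\rho$ nats, where $o(1)$ refers to $\rho\to\infty$. The bounds of Gallager \cite{Gallager} and of Wiechman and Sason \cite{WS} are therefore asymptotically tight, including the constant.
\end{remark}

\subsection{Bounded-Degree Codes on the DM-PPC and the DM-MAC}
On a MAC, each transmitter uses its own quantized coset code. Let $Q_{\rm inv}(\sV,\epsilon)\defeq\{s:\Pr[G\le s]\ge1-\epsilon\}$, where $G\sim\cN(0,\sV)$.

\begin{thm}\label{thm:bounded} (Third-order achievability with bounded degree)
Fix a DM-$K$-MAC with $K\ge1$ and nonsingular inputs $P_1,\ldots,P_K$. There are constants $C,n_0$ with the following property. Let $n\ge n_0$, and let positive integers $M_1,\ldots,M_K$ satisfy, for some $s\in Q_{\rm inv}(\sV,\epsilon)$,
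\begin{equation}\label{eq:region}
\sum_{k\in A}\ln M_k\le nI_A-\sqrt n\,s_A+\tfrac12\ln n-C\qquad\mbox{for all nonempty }A\subseteq[K].
\end{equation}
Then there are codes with at least $M_1,\ldots,M_K$ codewords and average error probability at most $\epsilon$, of each of the following forms.
\begin{enumerate}
\item[(a)] If all input probabilities are multiples of $1/q_0$, where $q_0$ is a power of a prime $p$, they are quantized coset $\GF(pq_0)$ codes whose degree is a constant independent of $n$.
\item[(b)] For arbitrary input probabilities, they are quantized coset $\GF(q)$ codes of degree at most $4(K+3)^2$, where $q$ is the power of two in $(n,2n]$. Here codebook $k$ is restricted to an additive subgroup of $\ker H_k$ of index less than $q$.
\end{enumerate}
\end{thm}

{\em Proof:} See Section~\ref{sec:bdd}.

The restriction in (b) removes less than one $q$-ary message symbol and serves only to fine-tune the code size. Combining the case $K=1$ with \eqref{eq:TT} gives the following.

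\begin{cor}
If a DM-PPC has a nonsingular optimal input distribution, then the codes of Theorem~\ref{thm:bounded}(b), which have degree at most $64$, attain $\ln M^*(n,\epsilon)-O(1)$. On a binary-input symmetric channel with nonsingular uniform input, $\GF(4)$ codes of bounded degree do the same.
\end{cor}

\begin{remark}
For $K=2$, \eqref{eq:region} is the region that \cite{LE} obtains for i.i.d.\ codes, now with no LDPC penalty. We do not claim that it is optimal. Constant-composition codes can achieve a larger second-order region on the MAC \cite{SMG}.
\end{remark}

\section{Achievability Bounds for LDPC Codes}\label{sec:ach}
\subsection{RCU Bound with an Averaged Spectrum}
Let $U_1,\ldots,U_K$ be independent and uniform on $\GF(q)$, and let $X_k=\delta_k(U_k)$. For each $A$, let $U'_A$ be a second, conditionally independent draw from the law of $U_A$ given $(Y,U_{A^c})$. Let $\imath'_A$ be the information density with $U'_A$ in place of $U_A$. For $k\in A$, let $\nu_{k,A}$ be the law of $U_k'-U_k$. Its Fourier coefficients are
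\[
\hat\nu_{k,A}(a)=\E\big|\E[\chi(aU_k)|Y,U_{A^c}]\big|^2\ge0 .
\]
For $K=1$, they equal $\gamma(a)$.

The pair $(\imath_A,\imath_A')$ is exchangeable, so its sum and difference are uncorrelated. Each of them has variance at least $2\,\E\,\Var[\imath_A|Y,X_{A^c}]>0$. We may therefore apply (F2) with $D=2$. For every real $a$,
\begin{equation}\label{eq:2d}
\E\big[e^{-\imath'_{A,n}}\ind\{\imath'_{A,n}\ge\imath_{A,n}\ge a\}\big]\le\sum_{0\le j\le l}e^{-a-l}\,\frac Cn\le\frac{Ce^{-a}}n .
\end{equation}

\begin{defin} (Flat ensemble)
Let $\cC$ be a random additive subgroup of $\GF(q)^n$ with at least $M$ elements, and let $\alpha(z)\defeq q^nM^{-1}\Pr[z\in\cC]$. Let $\alpha_0\ge1$ and $d\ge0$, let $\nu$ be a pmf on $\GF(q)$, and let $Z\sim\nu^n$. We call $\cC$ {\bf $(\alpha_0,d)$-flat} for $\nu$ if
\begin{align}
\Pr[\cC\mbox{ contains a word }z\mbox{ with }0<|z|\le d]&\le C/n,\label{eq:flat1}\\
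\E\big[\alpha(Z)^K\ind\{|Z|>d,\ \alpha(Z)>\alpha_0\}\big]&\le C/n.\label{eq:flat2}
\end{align}
\end{defin}

The analyses in \cite{SF,BB04,LE} use the maximum of such a spectrum ratio. Flatness requires the ratio to be small only where the posterior puts its mass.

\begin{lem}\label{lem:rcu}
Let $\cC_1,\ldots,\cC_K$ be independent. Suppose that $\cC_k$ has size parameter $M_k$ and is $(\alpha_0,d)$-flat for every $\nu_{k,A}$. Put $M_A=\prod_{k\in A}M_k$ and $a_A=\ln(\alpha_0^{|A|}M_A)-\frac12\ln n$. With independent uniform coset vectors, the ensemble-average ML error probability is at most
\[
\Pr[\imath_{A,n}<a_A\mbox{ for some }A]+C/\sqrt n .
\]
\end{lem}

{\em Proof:} The transmitted words $U_k^n$ are uniform and independent of the subgroups. An error requires a set $A$ and nonzero words $z_k\in\cC_k$, $k\in A$, such that adding $z_k$ to $U_k^n$ for all $k\in A$ does not decrease $\imath_{A,n}$. By \eqref{eq:flat1}, we may assume that $|z_k|>d$.

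Given $(Y^n,U^n_{A^c})$, a candidate for $U_A^n$ whose information density is $t$ has posterior probability $q^{-n|A|}e^{t}$. Write $Z_k=U_k'^n-U_k^n$. On the event $\imath_{A,n}\ge a_A$, the union bound for the set $A$ is then
\begin{equation}\label{eq:union}
M_A\,\E\Big[e^{-\imath'_{A,n}}\ind\{\imath'_{A,n}\ge\imath_{A,n}\ge a_A\}\prod_{k\in A}\alpha_k(Z_k)\ind\{|Z_k|>d\}\Big].
\end{equation}
Now use
\[
\prod_{k\in A}\alpha_k\le\alpha_0^{|A|}+\sum_{k\in A}\alpha_k^K\ind\{\alpha_k>\alpha_0\}.
\]
Apply \eqref{eq:2d} to the first term. Apply \eqref{eq:flat2} and $e^{-\imath'_{A,n}}\le e^{-a_A}$ to the others. This bounds \eqref{eq:union} by $C\alpha_0^{|A|}M_Ae^{-a_A}/n=C/\sqrt n$. \hfill$\blacksquare$

\subsection{Achievability for a Fixed Field}\label{sec:fixed}
Two lemmas describe the ensemble of Definition~\ref{def:ens}. The first compares the random matching with i.i.d.\ sockets and loses only a constant factor. We write $\E_\pi$ for expectation over i.i.d.\ letters with law $\pi$.

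\begin{lem}\label{lem:local}
Fix $c_0,c_1>0$ and a finite alphabet. Let $c_0n\le r\le n$ and $\rho_0\le\rho\le\ln^2n$. Take a list of $N=r\rho$ letters whose type $\pi$ gives every letter frequency at least $c_1$. Arrange the list uniformly at random into blocks $B_1,\ldots,B_r$ of length $\rho$. Let $0\le f\le1/c_1$ be a function on blocks with $f\ge c_1$ on a set $\cE$ of one of the following forms:
\begin{enumerate}
\item[(a)] all blocks that begin with two copies of a specified letter;
\item[(b)] all blocks with an even number of odd letters, where the alphabet is split into nonempty classes of even and odd letters.
\end{enumerate}
Then $\E\prod_jf(B_j)\le C(\E_\pi f)^r$.
\end{lem}

{\em Proof:} See Appendix~\ref{app:local}.

\begin{lem}\label{lem:flat}
Let $\nu$ be a pmf on $\GF(q)$ with $\hat\nu\ge0$ and $\nu(0)<1$. Let $g$ be the geometric mean of $\hat\nu(a)$ over $a\ne0$. Let $c_0n\le r\le n$. If $q=2$, assume also that $K=1$ and $r\le(1-c_0)n$. There is a $\sigma=\sigma(q,c_0)>0$ such that, for every sufficiently large constant $\rho_*$ and all $\rho_0\le\rho\le\ln^2n$, the code $\ker H$ with $M=q^{n-r}$ is $(\alpha_0,\sigma n)$-flat for $\nu$, where $\alpha_0=\exp(C+Cng^\rho)$.
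\end{lem}

{\em Proof:} See Appendix~\ref{app:flat}.

{\em Proof of the lower bound in Theorem~\ref{thm:main}:} By monotonicity we may assume that $\rho\le\ln^2n$, since $ng^{\lfloor\ln^2n\rfloor}\le1$. Let $c_0=\frac12\min\{I/\ln q,\,1-I/\ln q\}$, and take $\alpha_0$ from Lemma~\ref{lem:flat}. Let $r$ be the least integer with
\[
(n-r)\ln q\le L(n,\epsilon)-\ln\alpha_0-C',
\]
where $C'$ is a large constant. For large $\rho_0$ and $n_0$, we have $c_0n\le r\le(1-c_0)n$. Lemmas~\ref{lem:rcu} and~\ref{lem:flat} give
\[
\E P_e(H)\le\Pr[\imath_n<nI-\sqrt{nV}Q^{-1}(\epsilon)-C']+C/\sqrt n .
\]
By (F1), this is at most $\epsilon$ when $C'$ is large enough. Hence some $H$ in the ensemble has $P_e(H)\le\epsilon$. \hfill$\blacksquare$

\subsection{The Leading Constant for Binary Codes}\label{sec:binary}
The plain union bound gives twice the penalty stated in Theorem~\ref{thm:binary}. We recover the factor of two by the familiar device of restricting a first moment to a typical event. Here the event concerns the checks.

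{\em Proof of the lower bound in Theorem~\ref{thm:binary}:} Let $\eta$ be small, and again assume that $\rho\le\ln^2n$. Let $r$ be the least integer with
\[
(n-r)\ln2\le L(n,\epsilon)-(\tfrac12+10\eta)(1+\eta)(1-I/\ln2)ng^\rho-C' .
\]
Then $r\le(1+\eta)(1-I/\ln2)n$ for large $\rho_0$ and $n_0$, and Lemma~\ref{lem:flat} applies. Put $M=2^{n-r}$ and $\Delta=rg^\rho$.

Define $\xi=(-1)^U\mu_1(Y)$ and $\zeta=(-1)^{U+U'}$. Since $\E[\zeta|U,Y]=\xi$,
\[
\E\zeta=\E\xi=\E\zeta\xi=\E\xi^2=g,\qquad|\E\zeta\xi^2|\le\E|\xi|^3<g .
\]
The last inequality is strict because nonsingularity gives an output $y$ with $0<|\mu_1(y)|<1$.

Give each socket of variable $i$ the letter $(U_i,Y_i,U_i')$, and let $\pi$ be the type of the $N$ socket letters. Call the letters {\em typical} if $\pi$ is within $\ell_1$-distance $c\eta/\rho$ of the law of $(U,Y,U')$. Each variable holds at most a fraction $2/n$ of the sockets. By Hoeffding's inequality, the letters are therefore atypical with probability at most $Ce^{-cn/\rho^2}$. For typical letters, the $\rho$th powers of $\E_\pi\zeta$, $\E_\pi\xi$, $\E_\pi\zeta\xi$, and $\E_\pi\xi^2$ lie between $(1-\eta)g^\rho$ and $(1+\eta)g^\rho$. The $\rho$th powers of $|\E_\pi\zeta\xi^2|$ and $\E_\pi|\xi|^3$ are at most $\eta g^\rho$.

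Let $\xi_{[j]}$ and $\zeta_{[j]}$ be the products of $\xi$ and $\zeta$ over the sockets of check $j$. Put $T=\sum_j\xi_{[j]}$, $\tau=(1+4\eta)\Delta$, and $Z=U'^n-U^n$. Note that $2^r\ind\{HZ=0\}=\prod_j(1+\zeta_{[j]})$. For $|x|\le1$, we have $e^x\le1+x+x^2$ and $e^{-x}\le1-x+x^2/2+|x|^3$. For typical letters, these give
\begin{align*}
\E_\pi e^{\eta\xi_{[j]}}&\le1+(\eta+\eta^2)(1+\eta)g^\rho,\\
\E_\pi(1+\zeta_{[j]})&\le1+(1+\eta)g^\rho,\\
\E_\pi(1+\zeta_{[j]})e^{-\xi_{[j]}}&\le1-(\tfrac12-6\eta)g^\rho .
\end{align*}
Lemma~\ref{lem:local} applies to all three functions, on the support of $(U,Y,U')$. Let $\Pr_H$ denote probability over the matching. Markov's inequality now gives, for typical letters,
\begin{align}
{\Pr}_H[T>\tau]&\le Ce^{-\eta^2\Delta},\label{eq:b1}\\
2^r\,{\Pr}_H[HZ=0]&\le Ce^{(1+\eta)\Delta},\label{eq:b2}\\
2^r\,{\Pr}_H[HZ=0,\ T\le\tau]&\le Ce^{(1/2+10\eta)\Delta}.\label{eq:b3}
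\end{align}

Set $a=\ln M+(\frac12+10\eta)\Delta-\frac12\ln n$. We count three events as errors: the event in \eqref{eq:flat1}, the event $\imath_n<a$, and the event $\{a\le\imath_n<a+\Delta,\ T>\tau\}$. By \eqref{eq:b1} and (F2), the third has probability at most
\[
C(\Delta+1)e^{-\eta^2\Delta}/\sqrt n+C/n\le C/\sqrt n .
\]
The statistic $T$ does not depend on the competing codeword. As in \eqref{eq:union}, the remaining error probability is thus at most
\[
M\,\E\Big[e^{-\imath_n'}\ind\{\imath_n'\ge\imath_n\ge a,\ |Z|>\sigma n\}\;2^r\,{\Pr}_H\big[HZ=0,\mbox{ and }\imath_n\ge a+\Delta\mbox{ or }T\le\tau\big]\Big].
\]
By \eqref{eq:flat2}, atypical letters contribute at most $CMe^{-a}(\alpha_0e^{-cn/\rho^2}+1/n)$. This is at most $C/\sqrt n$, because $g^\rho=o(\rho^{-2})$ and $\rho\geq\rho_0$. By \eqref{eq:2d}, \eqref{eq:b2}, and \eqref{eq:b3}, typical letters contribute at most
\[
\frac{CM}n\Big(e^{(1+\eta)\Delta}e^{-a-\Delta}+e^{(1/2+10\eta)\Delta}e^{-a}\Big)\le\frac C{\sqrt n}.
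\]
Hence $\E P_e(H)\le\Pr[\imath_n<a]+C/\sqrt n$, which is at most $\epsilon$ for large $C'$. Since $\eta$ is arbitrary, the bound follows. \hfill$\blacksquare$

\subsection{Achievability with Bounded Degree}\label{sec:bdd}
{\em Proof of Theorem~\ref{thm:bounded}:} We first show that flat ensembles with constant $\alpha_0$ suffice.

Let $s\in Q_{\rm inv}(\sV,\epsilon)$, and let $F(t)=\Pr[G\le s+t\ind]$. Then $F$ is log-concave and $F(0)\ge1-\epsilon$. Each $s_A$ is at least $\sqrt{\Var[\imath_A]}\,Q^{-1}(\epsilon)$, so $F(t_0)\ge1-\epsilon/2$ for a constant $t_0$ independent of $s$. Hence $F(t)\ge1-\epsilon+ct$ on $[0,t_0]$. Applying (F1) to $(-\imath_A)_A$, we find that for every constant $C_1$ there is a constant $C_2$ with
\begin{equation}\label{eq:slack}
\Pr[\imath_{A,n}<nI_A-\sqrt n\,s_A-C_2\mbox{ for some }A]\le\epsilon-C_1/\sqrt n .
\end{equation}
By Lemma~\ref{lem:rcu}, it remains to construct flat ensembles with $\alpha_0\le C$. In doing so, we may increase each $M_k$ by a constant factor.

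{\em Part (a).} Let $q=pq_0\ge4$. Let $\delta_k$ be an additive surjection $\GF(q)\to\GF(q_0)$ followed by a quantizer that induces $P_k$. Take $u_0\ne0$ in the kernel of the surjection. Every posterior law of $U_k$ is invariant under translation by $u_0$. Thus $\hat\nu_{k,A}(a)=0$ whenever $\chi(au_0)\ne1$, and every $\nu_{k,A}$ has $g=0$.

Let $r_k=n-\lceil\log_qM_k\rceil$. Since $I_{\{k\}}\le\ln q_0<\ln q$, we have $r_k\ge c_0n$. Lemma~\ref{lem:flat} with $\rho=\rho_0$ gives the required ensembles.

{\em Part (b).} Choose quantizers that induce distributions with the same supports as the $P_k$, with each probability changed by at most $1/q$. Each information density changes by $O(1/n)$, so its $n$-letter sum changes by $O(1)$. The divergence between the two $n$-letter input-output laws is $O(1/n)$, so their total variation distance is $O(1/\sqrt n)$. Thus \eqref{eq:slack} remains valid. The constant in \eqref{eq:2d} is uniform in $n$, because the covariance of $(\imath_A,\imath_A')$ converges to an invertible matrix. Every posterior law of $U_k$ is constant on the fibers of $\delta_k$, and each fiber has at least $cq$ elements. Hence $\nu_{k,A}(0)\le C/q$.

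Fix a transmitter and round its size $M$ up to a power of two. Put $r=n-\lceil\log_qM\rceil$, so that $n-r=o(n)$, and put $\ell=K+3$. By \cite{MSS}, there is a $4\ell^2$-regular bipartite multigraph with $n$ nodes on each side whose nontrivial eigenvalues are at most $2\sqrt{4\ell^2-1}$ in absolute value. By Tanner's bound \cite{Tanner}, the neighborhood $\cN(S)$ of a set $S$ on either side satisfies
\begin{equation}\label{eq:exp}
|\cN(S)|\ge\frac{|S|}{\ell^{-2}+|S|/n}\ge\min\{\ell|S|,\,(1-1/\ell)n\}.
\end{equation}
Merge parallel edges. Greedily delete $n-r$ checks with pairwise disjoint neighborhoods, and give the remaining edges independent uniform nonzero labels. This defines $H$.

Write $q^{n-r}/M=2^t<q$. Let $\cC$ be the intersection of $\ker H$ with the kernel of an independent uniformly random additive map $\GF(q)^n\to\GF(2)^t$. Then $|\cC|\ge M$, and $\alpha(z)=q^r\Pr[Hz=0]$ for $z\ne0$. Each check adjacent to the support of $z$ is satisfied with probability at most $1/(q-1)\le1/n$, independently of the other checks.

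Let $d=(1-2/\ell)n$. After the deletion, a set $S$ of variables has at least $\min\{(\ell-1)|S|,\,(1-1/\ell)n-o(n)\}$ neighbors. The expected number of nonzero codewords of weight at most $d$ is therefore at most
\[
\sum_{0<|S|\le d}(q-1)^{|S|-|\cN(S)|}\le\sum_{w\ge1}n^wn^{-2w}+2^nn^{-n/\ell+o(n)}\le C/n .
\]
This proves \eqref{eq:flat1}.

Now let $|z|>d$, and let $J$ be the set of checks with no neighbor in the support of $z$. Then $\alpha(z)\le(q/(q-1))^rq^{|J|}\le e\,q^{|J|}$. Since $|\cN(J)|<2n/\ell$, \eqref{eq:exp} gives $|\cN(J)|\ge\ell|J|$. The word $z$ vanishes on $\cN(J)$. Summing over nonempty sets $J$ gives
\[
\E[\alpha(Z)^K\ind\{|Z|>d,\ \alpha(Z)>e\}]\le e^K\sum_{j\ge1}n^jq^{Kj}(C/q)^{\ell j}\le C/n .
\]
Thus $\cC$ is $(e,d)$-flat. \hfill$\blacksquare$

\section{Converse Bound for LDPC Codes}\label{sec:conv}
Let $H$ be any matrix of degree at most $\rho$ with $P_e(H)\le\epsilon$. Let $r$ be its rank, and put $M=q^{n-r}$. We show that, for each small $\eta>0$,
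\begin{equation}\label{eq:conv}
\ln M\le L(n,\epsilon)-(\tfrac12-3\eta)(1-\eta)(1-I/\ln q)\,ng^\rho+C .
\end{equation}
This gives the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:binary}. The argument combines Gallager's observation that sparse checks are biased given the output \cite{Gallager} with a change of measure in the style of the meta-converse \cite{PPV}.

\subsection{Change of Measure}
The transmitted word $U^n$ is uniform on $\GF(q)^n$. The ML estimate $\hat U^n$ may be taken to be a function of $Y^n$ and the coset $S=U^n+\ker H$. Put $a=\ln M-\frac12\ln n$. Let $T=T(S,Y^n)$ be any statistic such that
\begin{equation}\label{eq:norm}
q^{-r}\sum_se^{T(s,y^n)}\le1\quad\mbox{for all }y^n .
\end{equation}
The posterior probability of $U^n$ given $Y^n$ is $q^{-n}e^{\imath_n}$, and the decoder selects one word for each pair $(s,y^n)$. Therefore
\begin{equation}\label{eq:meta}
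\Pr[\hat U^n=U^n,\ \imath_n\le a+T]\le\E\sum_sq^{-n}e^{a+T(s,Y^n)}\le\frac1{\sqrt n}.
\end{equation}

Taking $T=0$ and applying (F1) gives $\ln M\le L(n,\epsilon)+C$. In particular, $r\ge(1-\eta)(1-I/\ln q)n$. This proves \eqref{eq:conv} if $rg^\rho\le2$. From now on, assume that $rg^\rho>2$. Then $\rho\le\ln^2n$, and $\gamma_{\min}\defeq\min_b\gamma(b)$ is positive.

\subsection{A Statistic Built from the Checks}
For $b\in\GF(q)$, define $\xi(b)=\overline{\chi(bU)}\mu_b(Y)$, and let $\xi_i(b)$ be its value at time $i$. Then
\[
|\xi(b)|\le1,\qquad\xi(0)=1,\qquad\E\xi(b)=\E|\xi(b)|^2=\gamma(b).
\]
Write $b\sim b'$ if $\xi(b')$ is almost surely a constant multiple of $\xi(b)$. For words $h,h'\in\GF(q)^n$, let $w(h)=\prod_i\gamma(h_i)$, and let $\dist(h,h')$ be the number of coordinates with $h_i\not\sim h_i'$. Two words {\em meet} if their supports intersect.

The rows of $H$ may give strongly correlated statistics. The next lemma replaces them with checks that do not.

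\begin{lem}\label{lem:select}
There are a number $\omega\le g^{\rho/2}$ and linearly independent words $h_1,\ldots,h_{r'}$ in the row space of $H$ such that
\begin{enumerate}
\item $w(h_j)\ge\omega$ for all $j$, and $\Delta\defeq r'\omega\ge(1-\eta)rg^\rho$;
\item each $h_j$ has weight at most $(q+1)\rho$ and meets at most $\rho^2$ of the words. At most $q$ of the words that it meets are within distance $\sqrt\rho$ of $h_j$.
\end{enumerate}
\end{lem}

{\em Proof:} See Appendix~\ref{app:select}.

Define
\[
x_j=\frac{\omega}{w(h_j)}\prod_i\xi_i(h_{ji}),\qquad T=\sum_{j=1}^{r'}\Big({\rm Re}\,x_j-\tfrac12|x_j|^2\Big).
\]
The variable $x_j$ is $\overline{\chi(h_j\cdot U^n)}$ times a function of $Y^n$, so $T$ is a function of $(S,Y^n)$. Fix $y^n$ and let $s$ be uniform. The values of the $r'$ checks are then independent and uniform. Hence the variables ${\rm Re}\,x_j$ are independent, have mean zero, and are bounded by the constants $|x_j|$. Hoeffding's lemma gives \eqref{eq:norm}.

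Under the true law, $\E x_j=\omega$ and $\E|x_j|^2\le\omega$. Thus $\E T\ge\Delta/2$. To obtain an $O(1)$ remainder, we need $T$ to concentrate even when $\imath_n$ is confined to a unit interval.

\begin{lem}\label{lem:var}
Let $\psi_j=x_j$ for all $j$, or let $\psi_j=|x_j|^2$ for all $j$. Put $\Psi=\sum_j(\psi_j-\E\psi_j)$. For every real $t$,
\[
\E\big[|\Psi|^2\ind\{t\le\imath_n\le t+1\}\big]\le C\Delta/\sqrt n .
\]
\end{lem}

{\em Proof:} See Appendix~\ref{app:var}.

{\em Proof of \eqref{eq:conv}:} Let $\tau=(\frac12-2\eta)\Delta$. Applying \eqref{eq:meta} to both $0$ and $T$ gives
\[
1-\epsilon\le\frac2{\sqrt n}+\Pr[\imath_n>a+\tau]+\Pr[a<\imath_n\le a+\tau,\ T<\tau].
\]
If $T<\tau$, then one of the two sums $\Psi$ in Lemma~\ref{lem:var} has modulus at least $\eta\Delta$. Cover $[a,a+\tau]$ by at most $\tau+1$ unit intervals. By Markov's inequality and $\Delta\ge1$, the last probability is at most
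\[
(\tau+1)\frac{C\Delta}{\eta^2\Delta^2\sqrt n}\le\frac C{\sqrt n}.
\]
Thus $\Pr[\imath_n>a+\tau]\ge1-\epsilon-C/\sqrt n$. By (F1), $a+\tau\le nI-\sqrt{nV}Q^{-1}(\epsilon)+C$. Since $\tau\ge(\frac12-3\eta)rg^\rho$, this proves \eqref{eq:conv}. \hfill$\blacksquare$

\section{Summary and Conclusions}
For quantized coset codes over a fixed field, limiting the degree to $\rho$ costs $\Theta(ng^\rho)+O(1)$ nats relative to the third-order normal approximation (Theorem~\ref{thm:main}). For binary codes, the leading constant is the one in the classical first-order converse (Theorem~\ref{thm:binary}). When $g>0$, an $O(1)$ loss requires and is achieved by degree $\ln n/\ln(1/g)+O(1)$. Enlarging the field makes bounded degree sufficient on the DM-PPC and lets LDPC codes match the i.i.d.\ third-order bound on the DM-MAC (Theorem~\ref{thm:bounded}).

Several questions remain. We do not determine the leading constant for $q>2$. Our converse bounds column weights as well as row weights, and on asymmetric channels it concerns the error probability averaged over cosets. The constant degrees are not optimized and are much larger than those in the first-order result of \cite{Kasai1}. Singular channels and efficient decoders are not treated.

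\appendices
\section{Proof of Lemma~\ref{lem:local}}\label{app:local}
Let $D$ be the alphabet size. The random arrangement has the law of $N$ i.i.d.\ $\pi$ letters conditioned to have type $\pi$. Let $\widetilde\Pr$ make the blocks i.i.d.\ with law proportional to $f\pi^\rho$. Then
\begin{equation}\label{eq:tilt}
\E\prod_jf(B_j)=(\E_\pi f)^r\,\frac{\widetilde\Pr[\mbox{type}=\pi]}{\Pr_\pi[\mbox{type}=\pi]} .
\end{equation}
By Stirling's formula, the denominator is at least $cN^{-(D-1)/2}$. We bound the numerator by $CN^{-(D-1)/2}$. Terms of size $e^{-cr}$ are negligible, since $N\le n\ln^2n$.

In both cases $\pi^\rho(\cE)\ge c$. The tilted law is therefore a mixture that gives weight $c$ to $\pi^\rho(\cdot|\cE)$. Except with probability $e^{-cr}$, the number $r_1$ of blocks drawn from this component is at least $cr$. Condition on their positions and on all other blocks. It suffices to show that the type of these $r_1$ blocks takes any given value with probability at most $CN^{-(D-1)/2}$.

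In case (a), these blocks contain $r_1(\rho-2)\ge cN$ i.i.d.\ letters, and (F2) gives the bound.

In case (b), let $\beta$ be the frequency of the odd letters. Let $O_j$ be the number of odd letters in one of these blocks. Its generating function is proportional to
\[
(1-\beta+\beta x)^\rho+(1-\beta-\beta x)^\rho .
\]
A root satisfies $|1-\beta+\beta x|=|1-\beta-\beta x|$ and is nonzero, so $x^2$ is a negative real number. Hence $O_j/2$ is distributed as a sum of independent Bernoulli variables. Each atom of $O_j$ has probability at most $C/\sqrt\rho$, so $\Var[O_j]\ge c\rho$.

A sum of independent Bernoulli variables with variance $v$ has characteristic function bounded by $e^{-v(1-\cos\theta)}$. Its atoms therefore have probability at most $C/\sqrt v$. It follows that the total number $O$ of odd letters takes any given value with probability at most $CN^{-1/2}$.

The mean of $O_j$ is $\beta\rho+O(\sqrt\rho)$. By Hoeffding's inequality, both classes of letters occur at least $cN$ times, except with probability $e^{-cr}$. Given the positions of the odd letters, the letters in each class are i.i.d. Applying (F2) to the two classes contributes a further factor $CN^{-(D-2)/2}$. \hfill$\blacksquare$

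\section{Proof of Lemma~\ref{lem:flat}}\label{app:flat}
For a word $z$, let $\pi$ be the type of the $N$ values at the variable sockets. Each variable holds between a fraction $1/(2n)$ and a fraction $2/n$ of the sockets. Define
\[
\bar\pi=\frac1{q-1}\sum_{a\ne0}\hat\pi(a)=1-\frac q{q-1}(1-\pi(0)),\qquad\Gamma(\pi)=\prod_{a\ne0}\hat\pi(a).
\]
Let $f$ be the probability, over the labels, that a check with given socket values is satisfied. Orthogonality of characters gives $q\,\E_\pi f=1+(q-1)\bar\pi^{\rho_1}\Gamma(\pi)^m$. The denominator in \eqref{eq:tilt} is always at least $(N+1)^{-q}$. Hence
\begin{equation}\label{eq:crude}
\alpha(z)=q^r\Pr[Hz=0]\le(N+1)^q\big(1+(q-1)|\bar\pi|^{\rho_1}|\Gamma(\pi)|^m\big)^r .
\end{equation}

\subsection{Words of Small Weight}
This part is a version of Gallager's minimum distance argument \cite{Gallager}. Let $z$ have weight $w\le\sigma n$, where $\sigma\le\frac14$. Let $t\ge\lambda w$ be the number of sockets on its support.

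Suppose first that $t\le2r/e^2$. If $Hz=0$, then no check receives exactly one of these sockets, so they lie in some set of $u=\lfloor t/2\rfloor$ checks. With $y=e\lambda w/(2r)\le1/e$, we obtain
\[
\Pr[Hz=0]\le\binom ru\Big(\frac ur\Big)^t\le\Big(\frac{et}{2r}\Big)^{t/2}\le y^{\lambda w/2}.
\]
The last step holds because $(et/2r)^{t/2}$ is decreasing for $t\le2r/e^2$. There are at most $(eqn/w)^w\le(e^2q\rho/(2y))^w$ words of weight $w$. Since $c_0\rho-1\le\lambda\le\rho$, for large $\rho_0$ they contribute at most
\[
\big(\tfrac12e^2q\rho\,e^{2-\lambda/2}\,y\big)^w\le(y/\lambda)^w=\big(ew/(2r)\big)^w
\]
to the expected number of codewords. The sum of this bound over $1\le w\le2r/e^2$ is $O(1/r)$.

Suppose next that $t>2r/e^2$. Here $\pi(0)=1-t/N\ge\frac12$, so $0\le\bar\pi\le\pi(0)$. The AM--GM inequality and Parseval's identity give
\[
|\Gamma(\pi)|^{2/(q-1)}\le\frac{q\|\pi\|_2^2-1}{q-1}\le\|\pi\|_2^2\le\pi(0).
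\]
Thus $|\bar\pi|^{\rho_1}|\Gamma(\pi)|^m\le\pi(0)^{\rho/2}\le\exp(-e^{-2})$. By \eqref{eq:crude}, $\Pr[Hz=0]\le(N+1)^qe^{-r/20}$. Choose $\sigma=\sigma(q,c_0)$ so that at most $e^{c_0n/40}$ words have weight at most $\sigma n$. This proves \eqref{eq:flat1}.

\subsection{Words of Large Weight}
Let $Z\sim\nu^n$, let $\pi$ be its socket type, and put $\Lambda=\|\pi-\nu\|_1$. By Hoeffding's inequality, there is a constant $c_*=c_*(q)$ with
\begin{equation}\label{eq:hoeff}
\Pr[\Lambda\ge t]\le Ce^{-c_*nt^2}.
\end{equation}
We have $|\Gamma(\pi)-\Gamma(\nu)|\le q\Lambda$ and $\Gamma(\nu)=g^{q-1}<1$. Choose constants $t_0>0$ and $\theta<1$ so that $\Lambda\le t_0$ implies both $\pi\ge\nu/2$ and $|\Gamma(\pi)|\le\theta$.

When $\Lambda\le t_0$, Lemma~\ref{lem:local} applies on the support of $\nu$. For $q=2$, use case (b). For $q\ge3$, use case (a) with a nonzero letter: the first two labels are random, so $f\ge(q-2)/(q-1)^2$ on $\cE$. Therefore
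\begin{equation}\label{eq:fine}
\alpha(Z)\le C\exp\big(qn|\Gamma(\pi)|^m\big)\quad\mbox{if }\Lambda\le t_0 .
\end{equation}
We prove \eqref{eq:flat2} by considering three ranges of $\Lambda$.

{\em 1) $\Lambda>t_0$.} Since $|Z|>\sigma n$, we have $\pi(0)\le1-\sigma/2$. For $q\ge3$, this gives $|\bar\pi|\le1-\sigma/2$.

For $q=2$, we first discard the event $\pi(0)<\sigma'$, on which $Z$ has at most $2\sigma'n$ zeros. Recall that $\nu(1)\le\frac12$, $K=1$, and $\alpha\le2^r\le2^{(1-c_0)n}$. For a small constant $\sigma'$, the discarded event therefore contributes at most $e^{-cn}$.

In both cases, what remains has $|\bar\pi|\le1-c$, where $c$ does not depend on $\rho_*$. Choose $\rho_*$ so that $Kq(1-c)^{\rho_*}\le c_*t_0^2/2$. By \eqref{eq:crude} and \eqref{eq:hoeff}, the contribution is at most $C(N+1)^{qK}e^{-c_*nt_0^2/2}$.

{\em 2) $1/\rho<\Lambda\le t_0$.} By \eqref{eq:hoeff} and \eqref{eq:fine}, the contribution is at most $C\exp(Kqn\theta^m-c_*n/\rho^2)$. For large $\rho_0$, this is at most $C\exp(-c_*n/(2\ln^4n))$.

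{\em 3) $\Lambda\le1/\rho$.} If $g>0$, then $|\Gamma(\pi)|^m\le(g^{q-1}+q/\rho)^m\le Cg^\rho$. So $\alpha(Z)\le\alpha_0$, and this range contributes nothing.

If $g=0$, then $|\Gamma(\pi)|\le q\Lambda\le1$ and $m\ge3$. Hence $\alpha(Z)\le C\exp(q^4n\Lambda^3)$, which is at most a constant $\alpha_0$ when $\Lambda\le n^{-1/3}$. For the remaining values, take $\rho_0\ge8Kq^4/c_*$, so that $\alpha(Z)^K\le C\exp(c_*n\Lambda^2/8)$. By \eqref{eq:hoeff}, the range $t<\Lambda\le2t$ contributes at most $Ce^{-c_*nt^2/2}$. Summing over $t=2^ln^{-1/3}$, $l\ge0$, gives at most $Ce^{-c_*n^{1/3}/2}$. This proves \eqref{eq:flat2}. \hfill$\blacksquare$

For Remark~\ref{rem:unif}, take $\rho_1=\rho$ and $m=0$. The small-weight argument and range 1 are unchanged. In \eqref{eq:fine} and in ranges 2 and 3, replace $|\Gamma(\pi)|^m$ by $|\bar\pi|^\rho$, and use $|\bar\pi-g_{\rm av}|\le\Lambda$ with $0<g_{\rm av}<1$.

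\section{Proof of Lemma~\ref{lem:select}}\label{app:select}
Select $r$ linearly independent rows of $H$. For a row $h$, the geometric mean of $w(bh)$ over $b\ne0$ is $g^{|h|}\ge g^\rho$. We may therefore scale each row so that $w(h)\ge g^\rho$. Each row meets at most $\rho^2$ rows, including itself.

Call a row {\em crowded} if at least $q$ other selected rows meet it and are within distance $\sqrt\rho$ of it. If at most $\eta r$ rows are crowded, discard them and take $\omega=g^\rho$. The lemma then holds.

Otherwise, we build a better check from each crowded row. We use the following observation.
\begin{quote}
If $b_l\sim b$ for all $l$, and $b'$ is in the additive group generated by the differences $b_l-b$, then $\gamma(b')\ge\gamma(b)$.
\end{quote}
To see this, consider the event $\mu_b(Y)\ne0$. On this event, the proportionality of $\xi(b_l)$ and $\xi(b)$ makes $\chi((b_l-b)U)$ a function of $Y$. Then $\chi(b'U)$ is also a function of $Y$ there, and so $|\mu_{b'}(Y)|=1$. Hence $\gamma(b')\ge\Pr[\mu_b(Y)\ne0]\ge\gamma(b)$.

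Let $h$ be crowded, and let $h^{(1)},\ldots,h^{(q)}$ be rows that witness this. Draw $(e_1,\ldots,e_q)$ uniformly from the nonzero vectors of $\GF(p)^q$, and set
\[
h'=\sum_le_l\,(h^{(l)}-h).
\]
By linear independence, $h'\ne0$. Since $p^q>q$, each coordinate $h_i'$ vanishes for at least one choice of the coefficients, and hence with probability at least $\beta=p^{-q}$. For all but $q\sqrt\rho$ coordinates, the observation gives $\gamma(h'_i)\ge\gamma(h_i)$. Therefore
\[
\E\ln w(h')\ge(1-\beta)\ln w(h)+q\sqrt\rho\,\ln\gamma_{\min}.
\]
For large $\rho_0$, some choice of $h'$ thus satisfies $w(h')\ge\omega\defeq g^{(1-\beta/2)\rho}$.

The word $h'$ is supported on $q+1$ rows, all of which meet $h$. It can therefore meet the words built from at most $\rho^6$ crowded rows. A greedy choice gives $r'\ge\eta r/\rho^6$ such words with disjoint supports. They are linearly independent, and $r'\omega\ge\eta\rho^{-6}g^{-\beta\rho/2}\,rg^\rho\ge rg^\rho$ for large $\rho_0$. \hfill$\blacksquare$

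\section{Proof of Lemma~\ref{lem:var}}\label{app:var}
Let $\phi(b)$ be $\xi(b)$ in the first case and $|\xi(b)|^2$ in the second. Then $\psi_j=c_j\prod_i\phi_i(h_{ji})$, where $0<c_j\le\omega/w(h_j)\le1$ and $\E\phi(b)=\gamma(b)$. By the Cauchy--Schwarz inequality,
\[
|\E\phi(b)\overline{\phi(b')}|\le\sqrt{\gamma(b)\gamma(b')} .
\]
Equality implies $b\sim b'$. This is immediate for $\phi=\xi$. For $\phi=|\xi|^2$, equality forces $|\xi(b)|=|\xi(b')|\in\{0,1\}$. Since $|\mu_b(Y)|=1$ implies $\xi(b)=1$, it follows that $\xi(b)=\xi(b')$. Hence there is a constant $\kappa\in[\frac12,1)$ such that the bound improves by a factor $\kappa$ whenever $b\not\sim b'$.

Let $\varphi(\theta)=\E e^{\sqrt{-1}\theta\imath}$. Choose $\theta_0\le1$ so that $|\varphi(\theta)|\le e^{-c\theta^2}$ for $|\theta|\le\theta_0$. The Fej\'er kernel
\[
\int_{-\theta_0}^{\theta_0}(1-|\theta|/\theta_0)\,e^{\sqrt{-1}\theta x}\,d\theta
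\]
is nonnegative for all $x$ and at least $c$ on $[0,1]$. Consequently,
\begin{equation}\label{eq:fejer}
\E\big[|\Psi|^2\ind\{t\le\imath_n\le t+1\}\big]\le C\int_{-\theta_0}^{\theta_0}\Big|\E\big[|\Psi|^2e^{\sqrt{-1}\theta\imath_n}\big]\Big|\,d\theta .
\end{equation}
The variable $|\Psi|^2$ is a sum of at most $n^2$ bounded terms, each depending on at most $2(q+1)\rho\le n/2$ channel uses. The range $|\theta|>n^{-1/2}\ln n$ thus contributes at most $Cn^2e^{-c\ln^2n}\le C\Delta/\sqrt n$.

For smaller $|\theta|$, the integrand equals $|\varphi(\theta)|^n\,|\E_\theta|\Psi|^2|$. Here $\E_\theta$ is integration against the complex product measure that reweights each channel use by $e^{\sqrt{-1}\theta\imath}/\varphi(\theta)$. This reweighting changes the mean of a bounded one-letter function by $O(|\theta|)$. Since $\gamma_{\min}>0$ and $\rho|\theta|=o(1)$, multiplying over the coordinates in the supports gives
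\begin{align*}
|\E_\theta\psi_j-\E\psi_j|+|\E_\theta\overline{\psi_j}-\E\psi_j|&\le C\rho|\theta|\,\omega,\\
|\E_\theta\psi_j\overline{\psi_k}|&\le Cc_jc_k\sqrt{w(h_j)w(h_k)}\,\kappa^{\dist(h_j,h_k)}\le C\omega\,\kappa^{\dist(h_j,h_k)} .
\end{align*}

Expand $|\Psi|^2$ as a sum over pairs $(j,k)$. If $h_j$ and $h_k$ do not meet, the corresponding term factors under $\E_\theta$. These terms total at most $C\Delta^2\rho^2\theta^2$. By Lemma~\ref{lem:select}, the other terms total at most
\[
Cr'\omega\,\big(q+\rho^2\kappa^{\sqrt\rho}+\rho^2\omega\big)\le C\Delta .
\]
Integrating against $e^{-cn\theta^2}$ bounds \eqref{eq:fejer} by $C(\Delta+\Delta^2\rho^2/n)/\sqrt n$. Finally, $\Delta\rho^2/n\le\omega\rho^2\le C$. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{Gallager} R. G. Gallager, \emph{Low-Density Parity-Check Codes}. MIT Press, 1963.
\bibitem{PPV} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
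\bibitem{Polyanskiy} Y. Polyanskiy, ``Channel coding: Non-asymptotic fundamental limits,'' Ph.D. dissertation, Princeton University, 2010.
\bibitem{TT} M. Tomamichel and V. Y. F. Tan, ``A tight upper bound for the third-order asymptotics for most discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{BB04} A. Bennatan and D. Burshtein, ``On the application of LDPC codes to arbitrary discrete-memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.
\bibitem{YM} E.-H. Yang and J. Meng, ``New nonasymptotic channel coding theorems for structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{LE} Y. Liu and M. Effros, ``Finite-blocklength and error-exponent analyses for LDPC codes in point-to-point and multiple access communication,'' arXiv:2005.06428, 2020.
\bibitem{BKLM} D. Burshtein, M. Krivelevich, S. Litsyn, and G. Miller, ``Upper bounds on the rate of LDPC codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.
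\bibitem{SU} I. Sason and R. Urbanke, ``Parity-check density versus performance of binary linear block codes over memoryless symmetric channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.
\bibitem{WS} G. Wiechman and I. Sason, ``Improved bounds on the parity-check density and achievable rates of binary linear block codes with applications to LDPC codes,'' arXiv:cs/0505057, 2005.
\bibitem{Montanari} A. Montanari, ``Tight bounds for LDPC and LDGM codes under MAP decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{MacKay} D. J. C. MacKay, ``Good error-correcting codes based on very sparse matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.
\bibitem{HA} C.-H. Hsu and A. Anastasopoulos, ``Capacity-achieving codes with bounded graphical complexity and maximum likelihood decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{Kasai1} K. Kasai, ``MacKay--Neal codes achieve capacity under MAP decoding,'' arXiv:2610.10277, 2026.
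\bibitem{Kasai2} K. Kasai, ``Spatially coupled MacKay--Neal codes achieve capacity on BMS channels at fixed degrees,'' arXiv:2609.15526, 2026.
\bibitem{DM} M. C. Davey and D. J. C. MacKay, ``Low-density parity check codes over GF($q$),'' \emph{IEEE Commun. Lett.}, vol.~2, 1998.
\bibitem{BB06} A. Bennatan and D. Burshtein, ``Design and analysis of nonbinary LDPC codes for arbitrary discrete-memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{Bentkus} V. Bentkus, ``On the dependence of the Berry--Esseen bound on dimension,'' \emph{J. Statist. Plann. Inference}, vol.~113, 2003.
\bibitem{Esseen} C.-G. Esseen, ``On the concentration function of a sum of independent random variables,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, vol.~9, 1968.
\bibitem{SMG} J. Scarlett, A. Martinez, and A. Guill\'en i F\`abregas, ``Second-order rate region of constant-composition codes for the multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
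\bibitem{SF} N. Shulman and M. Feder, ``Random coding techniques for nonrandom codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.
\bibitem{MSS} A. W. Marcus, D. A. Spielman, and N. Srivastava, ``Interlacing families IV: Bipartite Ramanujan graphs of all sizes,'' \emph{SIAM J. Comput.}, vol.~47, 2018.
\bibitem{Tanner} R. M. Tanner, ``Explicit concentrators from generalized $N$-gons,'' \emph{SIAM J. Algebraic Discrete Methods}, vol.~5, 1984.
\end{thebibliography}
\end{document}
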